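\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\Lc}{L_{\mathrm c}}
\newcommand{\Lnc}{L_{\mathrm{nc}}}

\begin{document}
\title{Scaling Laws for Covert Communication with Channel-State Information at the Transmitter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study covert communication over a discrete memoryless channel whose state is known to the transmitter. Lee, Wang, Khisti, and Wornell found the covert capacity of this channel and left open how much can be sent when that capacity is zero. We answer this question for every finite channel, with causal and with noncausal channel-state information (CSI). The number of covert nats in $n$ channel uses is bounded, or grows like $\sqrt n$, $\sqrt n\log n$, or $n$. We give explicit tests that decide the order, and single-letter formulas for the constants. Noncausal CSI can raise the order on channels where causal CSI does not even raise the constant. On these channels, a transmitter that sees $d$ states ahead sends on the order of $\sqrt n\log\min\{d,\sqrt n\}$ nats, and we find the constant whenever $d$ grows with $n$. For noncausal CSI in the square-root regime, we also determine the whole tradeoff between message length and key length against a warden who knows the state.
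\end{abstract}

\section{Introduction}
In covert communication, a transmitter sends a message while a warden tries to decide whether anything is being sent. On many memoryless channels, the number of nats that can be sent covertly in $n$ uses grows only like $\sqrt n$ \cite{BGT,CBJ,WWZ,Bloch}. For discrete memoryless channels (DMCs) without state, the constant in this square-root law was found by Wang, Wornell, and Zheng \cite{WWZ} and by Bloch \cite{Bloch}. Bloch also showed that the order becomes $\sqrt n\log n$ if some input can produce an output that the receiver never sees during silence.

Lee, Wang, Khisti, and Wornell \cite{LWKW} showed that channel-state information (CSI) at the transmitter can break the square-root law. They derived the covert capacity with causal and with noncausal CSI, given a long enough secret key. They noted that this capacity is still zero for many channels, and left open whether CSI then improves the constant. They also left open how long the key must be. The subsequent works \cite{ZBN,ZW} on transmitter CSI concern positive rates. In the square-root regime, Bounhar, Sarkiss, and Wigger \cite{BSW} treat a state that is created by a non-covert user and decoded by the receiver. To our knowledge, neither the order nor the constant was known for general channels when only the transmitter has CSI.

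The present work determines both, for every finite channel. The order is decided by a linear program and by the connected components of a graph. The graph joins each state to the outputs it can produce at the receiver during silence. Each constant is the least standard deviation of a statistic of the warden's observation, subject to linear constraints. CSI can do more than improve the constant. If some input can move the receiver's output from one component to another, then noncausal CSI yields $\sqrt n\log n$ nats, even when causal CSI yields only $\sqrt n$.

One motivation in \cite{LWKW} is that a difference in path delays lets the transmitter hear a jammer early. This gives a finite lookahead $d$, as in the finite-anticipation model of \cite{ESZ}. We show that each move between components is then worth $\log\min\{d,\sqrt n\}$ nats. Finally, in the square-root regime with noncausal CSI, we find the best message length at every key length when the warden knows the state, as it does when it is the jammer.

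Several ingredients come from earlier work. The quantity that we call the gain of a distribution appears in the capacity per unit cost of channels with state, studied by Liu and Viswanath \cite{LV} for noncausal CSI and by Borade and Zheng \cite{BZ} for causal CSI. The components are the common part of G\'acs and K\"orner \cite{GK}. Our converses start from the chain rule of Gelfand and Pinsker \cite{GP}. Our encoder uses the exponential representation of Li and El~Gamal \cite{LEG}, with a decoder in the spirit of \cite{LA}. The main new steps are Lemma~\ref{lem:main}, which locates every source of logarithmic gain, its combination with a coupling bound on lookahead, and a code that meets the resulting bound. The converse for the key rests on a further step, in which the warden's output is randomly replaced by the state.

Steganography is the case in which the channel is noiseless and the state is the cover text. There, the order $\sqrt n\log n$ is known to be attainable by coding the positions of the changes \cite{Ker17,Ker18}. Our results place this law and the laws of \cite{WWZ,Bloch} in one classification, and show which kinds of noise destroy the logarithm.

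Section~\ref{sec:model} sets up the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:ex} works out two binary channels, and Section~\ref{sec:end} lists what remains open.

\section{Problem Formulation}\label{sec:model}
The alphabets $\mathcal S,\mathcal X,\mathcal Y,\mathcal Z$ of the state, the input, the receiver's output, and the warden's output are finite. The states are independent and identically distributed (IID) with probability mass function (PMF) $P_S>0$. The channel $P_{Y,Z|S,X}$ is memoryless, with marginals $W_Y$ and $W_Z$. A silent transmitter sends $x_0$, which induces the PMF $P_0$ at the receiver and $Q_0$ at the warden. We write $W_0(y|s)=W_Y(y|s,x_0)$. CSI at the receiver or at the warden is covered by including it in $Y$ or $Z$. There is no cost constraint, and logarithms are natural.

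The message $M$ and the secret key $K$ are independent and uniform on finite sets $\calM$ and $\calK$. An encoder with \emph{lookahead} $d$ chooses $X_i$ from $M$, $K$, private randomness, and $S^{\min\{i+d,n\}}$. Causal CSI is $d=0$ and noncausal CSI is $d=\infty$. We allow $d$ to depend on $n$. The decoder observes $(Y^n,K)$. Let $M^*(n,\epsilon,\delta)$ be the largest $|\calM|$ for which some code has average error probability at most $\epsilon$ and
\begin{equation}
D(\widehat P_{Z^n}\|Q_0^{\times n})\le\delta, \label{eq:covert}
\end{equation}
where $\widehat P_{Z^n}$ is the warden's distribution under the code. As in \cite{WWZ}, $\delta>0$ is fixed. We say that the \emph{throughput} is $t_n$ if
\[
\lim_{\epsilon\downarrow0}\liminf_{n\to\infty}\frac{\log M^*(n,\epsilon,\delta)}{t_n}
=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac{\log M^*(n,\epsilon,\delta)}{t_n}=1 .
\]
The size of the key is unrestricted except in Theorem~\ref{thm:key}.

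A \emph{letter} is a pair $a=(s,x)$ such that the support of $W_Z(\cdot|s,x)$ lies in that of $Q_0$. By \eqref{eq:covert}, a code uses only letters. We denote the set of letters by $\calA$ and take $\mathcal Z$ to be the support of $Q_0$. For a nonnegative measure $\mu$ on $\calA$, we write $\mu_S,\mu_Y,\mu_Z$ for the induced measures. For a function $f$ on $\calA$, we write $f(\mu)=\sum_a\mu(a)f(a)$.

Three functions on $\calA$ describe the receiver. A letter $(s,x)$ is \emph{active} if $W_Y(\cdot|s,x)\ne W_0(\cdot|s)$, and $\alpha$ is the indicator of the active letters. Next, form the bipartite graph on $\mathcal S$ and the support of $P_0$ that joins $s$ to $y$ when $W_0(y|s)>0$. Number its connected components $1,\dots,J$, and let $c(s)$ and $c(y)$ be the component labels. Put $c(y)=0$ if $P_0(y)=0$, and call such an output \emph{new}. Define
\begin{equation}
\kappa(s,x)=\sum_{y:\,c(y)\ne c(s)}W_Y(y|s,x),\qquad
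\nu(s,x)=\sum_{y:\,c(y)=0}W_Y(y|s,x).
\end{equation}
Thus $\kappa$ is the probability of leaving the component of the state, $\nu$ is the probability of a new output, and $0\le\nu\le\kappa\le\alpha$.

To describe the warden, let
\begin{align}
\Delta_\mu(z)&=\sum_{(s,x)\in\calA}\mu(s,x)\big(W_Z(z|s,x)-W_Z(z|s,x_0)\big),&
\chi(\mu)&=\Big(\sum_z\frac{\Delta_\mu(z)^2}{Q_0(z)}\Big)^{1/2}.
\end{align}
For $\psi\colon\mathcal Z\to\mathbb R$, let $\sigma(\psi)$ be the standard deviation of $\psi$ under $Q_0$, and call $\langle\psi,\mu\rangle=\sum_z\psi(z)\Delta_\mu(z)$ the \emph{price} of $\mu$. The price of a letter is the amount by which it shifts the mean of the statistic $\sum_i\psi(Z_i)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\max_{\sigma(\psi)\le1}\langle\psi,\mu\rangle=\chi(\mu). \label{eq:cs}
\end{equation}
For a function $f$ of PMFs on $\calA$, define
\begin{equation}
L[f]=\min\big\{\sigma(\psi)\colon\ \langle\psi,p\rangle\ge f(p)\text{ for all PMFs $p$ on }\calA\big\}, \label{eq:L}
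\end{equation}
with $L[f]=\infty$ if no $\psi$ qualifies. If $f$ comes from a function on $\calA$, this is a quadratic program with one constraint per letter. Finally, the \emph{gain} of a PMF $p$ on $\calA$ is
\begin{equation}
g(p)=D(p_Y\|P_0)-D(p_S\|P_S).
\end{equation}
We put $\Lnc=L[g]$, and define $\Lc$ in the same way but with the constraint imposed only when $p_S=P_S$.

\section{Main Results for DMCs}\label{sec:main}
If no letter is active, then $Y^n$ is independent of $(M,K)$ and $M^*\le1/(1-\epsilon)$. We therefore assume that some letter is active.

Let $C_{\mathrm c}\le C_{\mathrm{nc}}$ be the covert capacities with causal and noncausal CSI and a sufficiently long key. By \cite[Theorems 1 and 2]{LWKW}, $C_{\mathrm c}$ is the maximum of $I(V;Y)$ over $V$ independent of $S$ and maps $X=x(V,S)$ such that $P_Z=Q_0$.

\begin{theorem}\label{thm:pos}
The following are equivalent: (i) $C_{\mathrm{nc}}>0$; (ii) $C_{\mathrm c}>0$; (iii) some $\mu\ge0$ has $\Delta_\mu=0$ and $\alpha(\mu)>0$; (iv) $L[\alpha]=\infty$.
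\end{theorem}

In the remaining theorems we assume that the covert capacity is zero, that is, $L[\alpha]<\infty$.

\subsection{Causal CSI at the Transmitter}
\begin{theorem}\label{thm:c}
Let $d=0$. If $\nu\equiv0$, then $0<\Lc<\infty$ and the throughput is $\Lc\sqrt{2\delta n}$. Otherwise $0<L[\nu]<\infty$ and the throughput is $L[\nu]\sqrt{2\delta n}\,\log\sqrt n$.
\end{theorem}

\subsection{Noncausal CSI at the Transmitter}
\begin{theorem}\label{thm:nc}
Let $d=\infty$. If $\kappa\equiv0$, then $0<\Lnc<\infty$ and the throughput is $\Lnc\sqrt{2\delta n}$. Otherwise $0<L[\kappa]<\infty$ and the throughput is $L[\kappa]\sqrt{2\delta n}\,\log\sqrt n$.
\end{theorem}

\subsection{Limited Lookahead}
The next theorem contains Theorem~\ref{thm:nc} and the second case of Theorem~\ref{thm:c}. Let
\begin{equation}
\bar d=\min\{d+1,\sqrt n\},\qquad f_n=(\kappa-\nu)\log\bar d+\nu\log\sqrt n . \label{eq:fn}
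\end{equation}
\begin{theorem}\label{thm:look}
(a) If $\kappa\equiv0$ and $d\to\infty$, the throughput is $\Lnc\sqrt{2\delta n}$.

(b) If $\max_af_n(a)\to\infty$, the throughput is $L[f_n]\sqrt{2\delta n}$. In particular, if $\nu\equiv0$, $\kappa\not\equiv0$, and $d\to\infty$, it is
\[
L[\kappa]\sqrt{2\delta n}\,\log\min\{d,\sqrt n\}.
\]

(c) If $\nu\equiv0$ and $d$ is bounded, then $\log M^*=\Theta(\sqrt n)$ for every $\epsilon\in(0,1)$.
\end{theorem}

The orders for channels with zero covert capacity are therefore as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & causal & lookahead $d\to\infty$ & noncausal\\ \hline
$\kappa\equiv0$ & $\sqrt n$ & $\sqrt n$ & $\sqrt n$\\
$\kappa\not\equiv0$, $\nu\equiv0$ & $\sqrt n$ & $\sqrt n\log\min\{d,\sqrt n\}$ & $\sqrt n\log n$\\
$\nu\not\equiv0$ & $\sqrt n\log n$ & $\sqrt n\log n$ & $\sqrt n\log n$
\end{tabular}
\end{center}

\subsection{Limited Key}
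Let $e(p)=D(p_Z\|Q_0)-D(p_Y\|P_0)$. We say that the warden \emph{knows the state} if $S$ is a fixed function of $Z$.
\begin{theorem}\label{thm:key}
Let $\kappa\equiv0$, $d=\infty$, and $r>0$, and require $\log|\calK|\le r\sqrt{2\delta n}$. For every warden, the throughput is at least
\begin{equation}
\sqrt{2\delta n}\;\min_{\lambda\ge0}\big\{\lambda r+L[g-\lambda e]\big\}. \label{eq:key}
\end{equation}
If the warden knows the state, the throughput equals \eqref{eq:key}.
\end{theorem}

\begin{remark}\label{rem:det}
For fixed $p_S$, the gain is convex in $p_{X|S}$ and the price is linear. The constraints defining $\Lc$ and $\Lnc$ therefore need only be checked when $X$ is a function of $S$. In particular, $\Lc$ is also a finite quadratic program. For $|\mathcal S|=1$, Theorems~\ref{thm:c} and~\ref{thm:nc} return the constants of \cite{WWZ,Bloch}.
\end{remark}

\begin{remark}
If all entries of $W_Y$ are positive, then $\kappa\equiv0$, and the only unbounded orders are $\sqrt n$ and $n$. The middle row of the table arises when the receiver can read a part of the state without error during silence, and the transmitter can change that reading. Noise on the rest of the state, and a positive probability that the change fails, do not remove the logarithm.
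\end{remark}

\section{Proof of Upper Bounds}\label{sec:upper}
For nonnegative measures we write $D(m\|R)=\sum_y m(y)\log(m(y)/R(y))$. For $\tau\in(0,1]$, let $R_\tau$ be the measure that equals $P_0$ on the support of $P_0$ and gives mass $\tau$ to each new output. The proof of the following lemma is deferred to the end of the section.

\begin{lemma}\label{lem:main}
There is a constant $B$, depending only on the channel, such that for all PMFs $p$ on $\calA$ and all $\theta,\tau\in(0,1]$,
\begin{equation}
D(p_Y\|R_\tau)-D(p_S\|P_S)\le(\kappa-\nu)(p)\log\frac1\theta+\nu(p)\log\frac1\tau+B\alpha(p)+B\theta\|p_S-P_S\|_1 .
\end{equation}
\end{lemma}

Consider a code with error probability at most $\epsilon$ that satisfies \eqref{eq:covert}, and let $\Omega=(M,K)$. Divergences conditioned on $\Omega$ are averaged over $\Omega$. Let $R$ be a measure on $\mathcal Y$ that is positive on all outputs that letters can produce. Fano's inequality gives
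\begin{equation}
(1-\epsilon)\log|\calM|-\log2\le I(\Omega;Y^n)\le D(P_{Y^n|\Omega}\|R^{\times n})+n\log R(\mathcal Y). \label{eq:fano}
\end{equation}
Let $p_j$ be the conditional PMF of $(S_j,X_j)$ given $U_j=(\Omega,Y^{j-1},S_{j+1}^n)$. The quantity $D(P_{Y^j,S_{j+1}^n|\Omega}\|R^{\times j}\times P_S^{\times(n-j)})$ is zero for $j=0$. Computing its increments by the chain rule, and using the Markov chain $U_j-(S_j,X_j)-Y_j$, we get
\begin{equation}
D(P_{Y^n|\Omega}\|R^{\times n})=\sum_{j=1}^n\E\big[D(p_{j,Y}\|R)-D(p_{j,S}\|P_S)\big]. \label{eq:chain}
\end{equation}

Next we bound the total price. Let $\bar p=\frac1n\sum_j\E[p_j]$ be the average PMF of the letters. Its state marginal is $P_S$, so $\Delta_{\bar p}=\bar p_Z-Q_0$. As in \cite{WWZ}, \eqref{eq:covert} and convexity give $D(\bar p_Z\|Q_0)\le\delta/n$. A Taylor expansion then gives $\chi(\bar p)^2\le(2+o(1))\delta/n$, uniformly over codes. By \eqref{eq:cs}, every $\psi$ satisfies
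\begin{equation}
\sum_{j=1}^n\E\langle\psi,p_j\rangle=n\langle\psi,\bar p\rangle\le(1+o(1))\,\sigma(\psi)\sqrt{2\delta n}. \label{eq:price}
\end{equation}
Since $L[\alpha]<\infty$, it follows that $n\alpha(\bar p)=O(\sqrt n)$.

Lastly, lookahead limits how far $p_{j,S}$ can be from $P_S$:
\begin{equation}
\E\|p_{j,S}-P_S\|_1\le4\sum_{i=\max\{1,j-d\}}^{j-1}\E[\alpha(S_i,X_i)]. \label{eq:couple}
\end{equation}
To see this, let $i$ range over the indices in the sum. Put $Y_i'=Y_i$ if the $i$th letter is inactive, and otherwise draw $Y_i'$ afresh from $W_0(\cdot|S_i)$. Let $U_j'$ be $U_j$ with each such $Y_i$ replaced by $Y_i'$. Given all states and inputs, $Y_i'$ has the PMF $W_0(\cdot|S_i)$ whatever $X_i$ is. Moreover, the inputs $X^{j-d-1}$ use no state after $S_{j-1}$. Hence $U_j'$ is independent of $S_j$, and
\[
\E\|p_{j,S}-P_S\|_1=\|P_{S_j,U_j}-P_S\times P_{U_j}\|_1\le\|P_{S_j,U_j}-P_{S_j,U_j'}\|_1+\|P_{U_j'}-P_{U_j}\|_1\le4\Pr(U_j\ne U_j').
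\]
The union bound now gives \eqref{eq:couple}.

\begin{proof}[Upper bounds in Theorem~\ref{thm:c} for $\nu\equiv0$ and in Theorem~\ref{thm:look}(a)]
If $\kappa\equiv0$, letting $\theta\downarrow0$ in Lemma~\ref{lem:main} gives $g\le B\alpha$, so $\Lnc\le BL[\alpha]<\infty$. If only $\nu\equiv0$, taking $\theta=1$ gives $g(p)\le B\alpha(p)$ whenever $p_S=P_S$, so $\Lc<\infty$. Also $\Lnc\ge\Lc>0$, because a PMF with $p_S=P_S$ that uses exactly one active letter has positive gain.

Take $R=P_0$, and let $\psi$ attain $\Lnc$. The $j$th term in \eqref{eq:chain} is $\E[g(p_j)]\le\E\langle\psi,p_j\rangle$. By \eqref{eq:fano} and \eqref{eq:price},
\[
(1-\epsilon)\log|\calM|\le(\Lnc+o(1))\sqrt{2\delta n}.
\]
If $d=0$, then $p_{j,S}=P_S$ by \eqref{eq:couple}, and we may use the $\psi$ that attains $\Lc$ instead.
\end{proof}

\begin{proof}[Upper bounds in Theorem~\ref{thm:look}(b) and (c)]
Take $\tau=1/\sqrt n$, $\theta=1/\bar d$, and $R=R_\tau$. Then $n\log R(\mathcal Y)=O(\sqrt n)$. By \eqref{eq:couple},
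\[
\theta\sum_j\E\|p_{j,S}-P_S\|_1\le\frac{\min\{2n,\ 4dn\,\alpha(\bar p)\}}{\bar d}=O(\sqrt n).
\]
Apply Lemma~\ref{lem:main} to each term in \eqref{eq:chain}, and then use \eqref{eq:price} with the $\psi$ that attains $L[f_n]$. For every $d$, this yields
\begin{equation}
(1-\epsilon)\log|\calM|\le nf_n(\bar p)+O(\sqrt n)\le(1+o(1))L[f_n]\sqrt{2\delta n}+O(\sqrt n). \label{eq:ub}
\end{equation}
For $0\le f\le\ell\alpha$ with $\max_af(a)=\ell$, we have $\ell/\max_a\chi(a)\le L[f]\le\ell L[\alpha]$, where $\chi(a)$ refers to the unit mass at $a$. So $L[\nu]$ and $L[\kappa]$ are positive and finite unless the function vanishes. It also follows that the last term in \eqref{eq:ub} is negligible in case (b), and that the whole right-hand side is $O(\sqrt n)$ in case (c).
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:key}]
Fix $\lambda\ge0$ and put $\omega=\lambda/(1+\lambda)$. Let $H_1,\dots,H_n$ be IID Bernoulli$(\omega)$ and independent of everything else. Define $\tilde Z_i=(1,Z_i)$ if $H_i=1$ and $\tilde Z_i=(0,S_i)$ otherwise. This is the output of another memoryless channel. Let $\tilde Q_0$ be its PMF during silence. For every $p$,
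\[
D(p_Y\|P_0)-D(p_{\tilde Z}\|\tilde Q_0)=D(p_Y\|P_0)-\omega D(p_Z\|Q_0)-(1-\omega)D(p_S\|P_S)=\frac{g(p)-\lambda e(p)}{1+\lambda}.
\]
Repeat the derivation of \eqref{eq:chain} with $\tilde Z$ in place of $S$, now conditioning on $(\Omega,Y^{j-1},\tilde Z_{j+1}^n)$. The average PMF $\bar p$ is unchanged, so \eqref{eq:price} gives
\begin{equation}
D(P_{Y^n|\Omega}\|P_0^{\times n})-D(P_{\tilde Z^n|\Omega}\|\tilde Q_0^{\times n})\le\frac{L[g-\lambda e]+o(1)}{1+\lambda}\sqrt{2\delta n}. \label{eq:switch}
\end{equation}
Since the warden knows the state, $\tilde Z^n$ is equivalent to $(H^n,S^n,Z_I)$, where $I=\{i\colon H_i=1\}$. Write $V_i=W_Z(\cdot|S_i,x_0)$. Then
\begin{align*}
D(P_{\tilde Z^n|\Omega}\|\tilde Q_0^{\times n})
&\overset{(a)}=\E\sum_{i\in I}D\big(P_{Z_i|\Omega,S^n,Z_{I\cap[1:i-1]}}\big\|V_i\big)\\
&\overset{(b)}\le\omega\sum_{i=1}^n\E\,D\big(P_{Z_i|\Omega,S^n,Z^{i-1}}\big\|V_i\big)\\
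&\overset{(c)}=\omega D(P_{Z^n|\Omega}\|Q_0^{\times n})\\
&\overset{(d)}\le\omega\big(\log|\calM|+\log|\calK|+\delta\big).
\end{align*}
Here $(a)$ and $(c)$ use the chain rule and the independence of $S^n$ and $\Omega$; $(b)$ uses the convexity of relative entropy; and $(d)$ holds because the divergence in the previous line is $I(\Omega;Z^n)+D(\widehat P_{Z^n}\|Q_0^{\times n})$. Combining this with \eqref{eq:fano} and \eqref{eq:switch} gives
\[
\big(1-(1+\lambda)\epsilon\big)\log|\calM|\le\big(\lambda r+L[g-\lambda e]+o(1)\big)\sqrt{2\delta n}.
\]
Let $n\to\infty$, then $\epsilon\downarrow0$, and then minimize over $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Below, $B_1,B_2$ depend only on the channel. Let $\pi$ be a measure on $\mathcal S$ and $m$ a measure on the support of $P_0$, and suppose that they give the same mass to each component. We first show that
\begin{equation}
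D(m\|P_0)-D(\pi\|P_S)\le B_1\|m-\pi W_0\|_1 . \label{eq:comp}
\end{equation}
Both sides are sums over components. Within a component, both are homogeneous of degree one in $(\pi,m)$, and $P_S$ and $P_0$ have the same mass. We may therefore assume that the graph is connected and that all four measures are PMFs.

If $\pi$ lies in a small open neighborhood of $P_S$, then $\pi W_0\ge P_0/2$. In that case $D(m\|P_0)-D(\pi W_0\|P_0)$ is at most a constant times $\|m-\pi W_0\|_1$, and \eqref{eq:comp} follows from the data-processing inequality $D(\pi W_0\|P_0)\le D(\pi\|P_S)$.

Equality in the latter requires $\pi(s)/P_S(s)$ to agree on any two states that share an output. By connectivity, it requires $\pi=P_S$. Outside the neighborhood, the inequality is thus strict by a fixed margin, by compactness. By uniform continuity, the left-hand side of \eqref{eq:comp} is then negative when $\|m-\pi W_0\|_1$ is below a fixed threshold. It is bounded in any case, so \eqref{eq:comp} holds.

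Now draw $(S,X)$ from $p$ and $Y$ from $W_Y(\cdot|S,X)$. Put $\tilde S=S$ if $c(Y)=c(S)$. If $c(Y)\notin\{c(S),0\}$, let $\tilde S$ be a fixed state in component $c(Y)$. If $c(Y)=0$, leave $\tilde S$ undefined. Let $\pi(s)=\Pr(\tilde S=s)$, and let $m$ be the restriction of $p_Y$ to the support of $P_0$. These measures give the same mass to each component. Inactive letters contribute equally to $m$ and to $\pi W_0$, so $\|m-\pi W_0\|_1\le2\alpha(p)$. The new outputs have total probability $\nu(p)$. Hence \eqref{eq:comp} gives
\begin{equation}
D(p_Y\|R_\tau)\le D(\pi\|P_S)+2B_1\alpha(p)+\nu(p)\log\frac{\nu(p)}{\tau}. \label{eq:step1}
\end{equation}

Let $o_s'=\Pr(S=s,\,c(Y)\notin\{c(s),0\})$ and $o_s''=\Pr(S=s,\,c(Y)=0)$. The measure $\pi$ arises from $p_S$ by removing mass $o_s'+o_s''$ from each $s$, and then adding a total mass of at most $\alpha(p)$. Consider the function $t\mapsto t\log(t/P_S(s))$ on $[0,1]$. Decreasing $t$ by $o$ increases it by at most $o\log(P_S(s)/t)$, and its slope is bounded above. Therefore
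\begin{equation}
D(\pi\|P_S)-D(p_S\|P_S)\le B_2\alpha(p)+\sum_s(o_s'+o_s'')\log\frac{P_S(s)}{p_S(s)} . \label{eq:step2}
\end{equation}
Since $p_S(s)\ge o_s''$ and $\sum_so_s''=\nu(p)$, the log-sum inequality bounds the terms with $o_s''$ by $\nu(p)\log(1/\nu(p))$ in total.

The term with $o_s'$ is at most $o_s'\log2$ if $p_S(s)\ge P_S(s)/2$. Otherwise $\|p_S-P_S\|_1\ge P_S(s)/2$, and the term is at most
\[
o_s'\log\frac1{o_s'}\le o_s'\log\frac1\theta+\theta\le o_s'\log\frac1\theta+\frac{2\theta}{P_S(s)}\|p_S-P_S\|_1 .
\]
Since $\sum_so_s'=(\kappa-\nu)(p)\le\alpha(p)$, adding \eqref{eq:step1} and \eqref{eq:step2} proves the lemma.
\end{proof}

\section{Proof of Lower Bounds}\label{sec:lower}
We use two lemmas, both proved at the end of the section. A \emph{mixture} is a finite list of PMFs $p_j$ on $\calA$ and weights $w_j>0$, $j\ge1$, such that $\mu=\sum_jw_jp_j$ satisfies $\chi(\mu)\le1$. The list may be empty.

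\begin{lemma}\label{lem:dual}
For real-valued $f$, the supremum of $\sum_jw_jf(p_j)$ over mixtures is $L[f]$. If $\nu\equiv0$, the supremum of $\sum_jw_jg(p_j)$ over mixtures with $p_{j,S}=P_S$ for all $j$ is $\Lc$.
\end{lemma}

\begin{lemma}\label{lem:block}
Let $P_{U,S,X}$ have state marginal $P_S$, with $U$ finite. Let $q(u|y)$ be a conditional PMF with $q(U|Y)>0$ almost surely, and let $k\ge1$. There are a random variable $F$ independent of $S^k$, a rule that generates $(U^k,X^k)$ from $(F,S^k)$, and a function $\Phi\ge0$, with the following properties. The triples $(U_i,S_i,X_i)$ are IID according to $P_{U,S,X}$. For every $y^k$, $\E[\Phi(F,y^k)]\le1$. Finally,
\begin{equation}
\log\Phi(F,Y^k)\ge\Gamma:=\xi-\log2-2\log(1+|\xi|),\qquad
\xi=\sum_{i=1}^k\log\frac{q(U_i|Y_i)}{P_{U|S}(U_i|S_i)}-\log T, \label{eq:Gamma}
\end{equation}
where $T$ is exponential with mean one.
\end{lemma}

Note that $\E[\Gamma]\ge\E[\xi]-\log2-2\log(1+\E|\xi|)$ and $|\Gamma|\le3|\xi|+1$.

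One code proves the lower bounds in Theorems~\ref{thm:c}--\ref{thm:look}. It is built from a block length $k\le d+1$, a number $\beta>0$, a measure $\mu$ with $\chi(\mu)\le1$, and a block rule. The rule generates $X^k$ from $S^k$ and an independent $F$, in such a way that $Z^k$ is IID according to $Q_0+\beta\Delta_\mu$. It comes with a function $\Phi\ge0$ such that $\E[\Phi(F,y^k)]\le1$ for all $y^k$, and with a random variable $\Gamma\le\log\Phi(F,Y^k)$. Fix $0<\delta'<\delta$ and put
\[
\rho=\beta^{-1}\sqrt{2\delta'/n},\qquad\Gamma'=\Gamma-\zeta(Y^k)\log(2\rho),
\]
where $\zeta(y^k)$ is $1$ if $y^k$ contains a new output and $0$ otherwise. Each of our choices will satisfy
\begin{equation}
\begin{gathered}
\rho\to0,\qquad k=O(\sqrt n),\qquad k\beta=O(\log n),\qquad k=1\ \text{ or }\ k\beta^2\to0,\\
\liminf_{n}\E[\Gamma']>0,\qquad\E[\Gamma'^2]=O(\log^4n).
\end{gathered}\label{eq:cond}
\end{equation}

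\subsubsection{Codebook generation} Divide the channel uses into $\lfloor n/k\rfloor$ blocks of length $k$. Independently for each message and each block, mark the block ``on'' with probability $\rho$, and draw a copy of $F$. For now, the codebook itself is the secret key.

\subsubsection{Encoding at the transmitter} Apply the block rule in the blocks that are on for the message, and send $x_0$ everywhere else. This needs lookahead $k-1$.

\subsubsection{Decoding at the receiver} In a block with output $y^k$, a message scores $\Phi(F,y^k)(2\rho)^{-\zeta(y^k)}$ if the block is on for it, and $2^{-\zeta(y^k)}$ otherwise. The decoder picks a message with the largest product of scores.

\subsubsection{Covertness analysis} The warden's blocks are IID, with PMF $(1-\rho)Q_0^{\times k}+\rho(Q_0+\beta\Delta_\mu)^{\times k}$. For $t\ge-\rho$ we have $(1+t)\log(1+t)-t\le t^2/(2(1-\rho))$. Hence, by \eqref{eq:cond},
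\[
D(\widehat P_{Z^n}\|Q_0^{\times n})\le\frac nk\cdot\frac{\rho^2\big((1+\beta^2)^k-1\big)}{2(1-\rho)}\longrightarrow\delta'.
\]

\subsubsection{Reliability analysis} The part of the codebook that belongs to a wrong message is independent of $Y^n$. For any $y^k$, the mean score of that message in a block is at most $\rho(2\rho)^{-\zeta}+(1-\rho)2^{-\zeta}\le1$. By Markov's inequality, some wrong message has product at least $\exp(t)$ with probability at most $|\calM|\exp(-t)$.

The true message scores $1$ in the blocks that are off, because silence produces no new output. The logarithm of its product is therefore at least a sum of independent terms with total mean $N\E[\Gamma']$ and total variance at most $N\E[\Gamma'^2]$, where
\[
N=\rho\lfloor n/k\rfloor=(1+o(1))\frac{\sqrt{2\delta'n}}{k\beta}.
\]
By Chebyshev's inequality and \eqref{eq:cond}, this sum is $(1+o(1))N\E[\Gamma']$ in probability. So the error probability vanishes for some choice of
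\begin{equation}
\log|\calM|=(1-o(1))\sqrt{2\delta'n}\,\frac{\E[\Gamma']}{k\beta}. \label{eq:ach}
\end{equation}

To make the key finite, fix a large $n$ and let it select one of $|\calK|$ independently drawn codebooks. As $|\calK|\to\infty$, the error probability and the PMF on $\mathcal Z^n$ converge almost surely to their means. Thus some finite key meets both constraints.

\begin{proof}[Lower bounds in Theorem~\ref{thm:c} for $\nu\equiv0$ and in Theorem~\ref{thm:look}(a) and (c)]
Here $\zeta(Y^k)=0$. Take a mixture with $G=\sum_jw_jg(p_j)>0$. For small $\beta$, define
\begin{equation}
P_{U,S,X}(j,s,x)=\beta w_jp_j(s,x)\quad(j\ge1),\qquad P_{U,S,X}(0,s,x_0)=P_S(s)-\beta\mu_S(s). \label{eq:sparse}
\end{equation}
Then $S\sim P_S$ and $Z\sim Q_0+\beta\Delta_\mu$. In the identity $I(U;Y)=\sum_uP_U(u)D(P_{Y|U=u}\|P_0)-D(P_Y\|P_0)$, the term $u=0$ and the last term are $O(\beta^2)$. Thus
\begin{equation}
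I(U;Y)=\beta\sum_jw_jD(p_{j,Y}\|P_0)+O(\beta^2), \label{eq:expand}
\end{equation}
and likewise for $I(U;S)$ and $I(U;Z)$.

For $d=0$, take a mixture with $p_{j,S}=P_S$, so that $U$ is independent of $S$. Use $k=1$, a small fixed $\beta$, $F=U$, $\Phi(u,y)=P_{Y|U}(y|u)/P_Y(y)$, and $\Gamma=\log\Phi(U,Y)$. Then \eqref{eq:cond} holds and $\E[\Gamma']/\beta=G+O(\beta)$. In \eqref{eq:ach}, let $\beta\downarrow0$ and $\delta'\uparrow\delta$, and apply Lemma~\ref{lem:dual}. This gives $\Lc$, and also the lower bound in Theorem~\ref{thm:look}(c).

For $d\to\infty$, use Lemma~\ref{lem:block} with
\[
k=\min\{d+1,\lceil\log n\rceil\},\qquad\beta=k^{-2/3},\qquad q=P_{U|Y}.
\]
Every nonzero value of the joint PMF is at least a constant times $\beta$, so each summand of $\xi$ is $O(\log k)$. By \eqref{eq:expand}, $\E[\xi]=k\beta G+O(1)$. Hence $\E[\Gamma']\ge k\beta G-O(\log k)=k\beta(G-o(1))$, and \eqref{eq:cond} holds. Now \eqref{eq:ach} and Lemma~\ref{lem:dual} give $\Lnc$.
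\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:look}(b)]
Let $\ell=\max_af_n(a)$, so that $\ell\to\infty$ and $\ell\le\log n$. It suffices to consider subsequences along which $f_n/\ell$ converges to some $f$. For functions that vanish on the inactive letters, $|L[f]-L[f']|\le L[\alpha]\max_a|f(a)-f'(a)|$. Hence $L[f_n]/\ell\to L[f]>0$. By Lemma~\ref{lem:dual}, we can fix $\mu$ with $\chi(\mu)\le1$ and with $f(\mu)>0$ as close to $L[f]$ as we wish. Put
\[
k=\lceil\bar d/\ell\rceil,\qquad\beta=\frac1{k\sqrt\ell}.
\]
Then $k\le d+1$, $k\beta=\ell^{-1/2}$, $\rho\to0$, and
\begin{equation}
\log\frac1\beta=\log\bar d+O(\log\ell),\qquad\log\frac1\rho=\log\frac{\sqrt n}{\bar d}+O(\log\ell). \label{eq:logs}
\end{equation}
Since $f_n=\kappa\log\bar d+\nu\log(\sqrt n/\bar d)$ and $\kappa\not\equiv0$, both $\log(1/\beta)$ and $\nu(\mu)\log(1/\rho)$ are $O(\ell)$.

The auxiliary variable $U\in\{0,1,\dots,J\}$ names a component that the output should avoid. Given $S=s$, a \emph{pulse} occurs with probability $\beta_s=\beta\mu_S(s)/P_S(s)$. In a pulse, $U=c(s)$ and $X$ has the PMF $\mu(s,\cdot)/\mu_S(s)$. Otherwise $X=x_0$, and $U$ is uniform on the $J$ labels other than $c(s)$. Then $Z\sim Q_0+\beta\Delta_\mu$. Apply Lemma~\ref{lem:block} with
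\[
q(u|y)=\beta\ \text{ if }u=c(y),\qquad q(u|y)=\frac{1-\beta}J\ \text{ otherwise}.
\]
The ratio $q(U|Y)/P_{U|S}(U|S)$ takes three kinds of values:
\begin{itemize}
\item without a pulse, it is $(1-\beta)/(1-\beta_S)=1+O(\beta)$;
\item in a pulse with $c(Y)=c(S)$, it is $\beta/\beta_S=\Theta(1)$;
\item in a pulse with $c(Y)\ne c(S)$, it is $(1-\beta)/(J\beta_S)=\Theta(1/\beta)$.
\end{itemize}
The number of pulses in a block is binomial with mean $O(k\beta)$, and the third case occurs $k\beta\kappa(\mu)$ times on average. Therefore
\[
\E[\xi]=k\beta\kappa(\mu)\log\frac1\beta+O(1),\qquad\E[\xi^2]=O(\ell^2).
\]
Also $\E[\zeta(Y^k)]=1-(1-\beta\nu(\mu))^k=(1+o(1))k\beta\nu(\mu)$. Using \eqref{eq:logs} and $k\beta\ell=\sqrt\ell$, we obtain
\[
\E[\Gamma']\ge k\beta\big(f_n(\mu)-o(\ell)\big)-O(\log\ell)=k\beta\ell\,\big(f(\mu)-o(1)\big).
\]
The conditions \eqref{eq:cond} hold, and \eqref{eq:ach} completes the proof.
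\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:key}]
For a mixture, let $I_Y=\sum_jw_jD(p_{j,Y}\|P_0)$, and define $I_S$ and $I_Z$ likewise with $P_S$ and $Q_0$. The pairs $(I_Y-I_S,\,I_Z-I_Y)$ form a convex set that contains the origin, and the first coordinate is at most $\Lnc<\infty$. Since $r>0$, Lagrange duality and Lemma~\ref{lem:dual} show that the minimum in \eqref{eq:key} equals the supremum of $I_Y-I_S$ subject to $I_Z-I_Y<r$.

Fix a mixture with $I_Z-I_Y<r$ and $I_Y>I_S$, and a small $\eta>0$. Use \eqref{eq:sparse} with $\beta=\sqrt{2\delta'/n}$, and put $t=n\beta$. We apply the likelihood encoder \cite{SCP} as in \cite{LWKW}, but at scale $t$. Up to rounding, let
\[
\log|\calM|=t(I_Y-I_S-2\eta),\qquad\log|\mathcal L|=t(I_S+\eta),\qquad\log|\calK|=tr .
\]
For each key, message, and index $l\in\mathcal L$, draw a codeword $u^n$ from $P_U^{\times n}$. The encoder selects $l$ with probability proportional to $P_{S|U}^{\times n}(s^n|u^n)$, and generates $X^n$ through $P_{X|U,S}$. It stays silent if all these likelihoods vanish.

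The single-letter information densities of $(U,S)$, $(U,Y)$, and $(U,Z)$ are bounded uniformly in $n$, and are $O(\beta)$ when $U=0$. Their variances are thus $O(\beta)$. By \eqref{eq:expand} and Bernstein's inequality, their $n$-fold sums are within $\eta t/2$ of $tI_S$, $tI_Y$, and $tI_Z$, except with probability $\exp(-\Theta(\sqrt n))$.

We use the one-shot soft-covering bound \cite{Hayashi}, \cite[Section VII]{Cuff}. It states that, for $N$ independent codewords and every $\gamma$, the mean total variation between the induced and the target output distributions is at most $\Pr(\imath>\gamma)+\frac12\sqrt{\exp(\gamma)/N}$, where $\imath$ is the information density.

Consider the ideal distribution in which key, message, and index are uniform, and $(S^n,X^n,Y^n,Z^n)$ is generated memorylessly from the codeword. It agrees with the true distribution conditionally on $(K,M,S^n)$. By soft covering and the choice of $|\mathcal L|$, the two are exponentially close in $\sqrt n$, in mean total variation. For small $\eta$ we have $\log(|\calK||\calM||\mathcal L|)\ge t(I_Z+\eta)$. So, under the ideal distribution, $Z^n$ is also exponentially close to $P_Z^{\times n}$. Moreover, $\log(|\calM||\mathcal L|)=t(I_Y-\eta)$, so a threshold decoder that knows the key recovers the message and the index with vanishing error probability.

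By Markov's inequality, some codebook has vanishing error probability, and a total variation between $\widehat P_{Z^n}$ and $P_Z^{\times n}$ that is exponentially small in $\sqrt n$. Continuity of entropy on $\mathcal Z^n$ then gives
\[
D(\widehat P_{Z^n}\|Q_0^{\times n})=nD(P_Z\|Q_0)+o(1)\le\delta'+o(1).
\]
Let $\eta\downarrow0$ and $\delta'\uparrow\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Statements (iii) and (iv) are equivalent by Farkas' lemma, and (ii) implies (i). If (iv) fails, then \eqref{eq:ub} gives $\log M^*=O(\sqrt n\log n)$, so (i) fails.

Finally, assume (iii), and scale $\mu$ so that $\mu_S<P_S$. Let $V=(V_s)_{s\in\mathcal S}$ have independent coordinates, where $V_s$ takes each value $x\ne x_0$ with probability $\mu(s,x)/P_S(s)$ and equals $x_0$ otherwise. With $X=V_S$, we have $P_Z=Q_0+\Delta_\mu=Q_0$. Some active letter $(s,x)$ has $\mu(s,x)>0$, and changing $V_s$ from $x_0$ to $x$ changes the PMF of $Y$. Thus $I(V;Y)>0$, which gives (ii).
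\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
If $\psi$ is feasible in \eqref{eq:L}, then $\sum_jw_jf(p_j)\le\langle\psi,\mu\rangle\le\sigma(\psi)$ by \eqref{eq:cs}. Conversely, let $0\le G<L[f]$. The functions $\psi$ with zero mean under $Q_0$ and $\sigma(\psi)\le G$ form a compact convex set, and each of them strictly violates some constraint. By compactness, finitely many constraints suffice for this. By the minimax theorem, some convex combination of these constraints is violated by every $\psi$ in the set. By \eqref{eq:cs}, this means that $\sum_jw_jf(p_j)>G\chi(\mu)$. Rescaling the weights gives a mixture of value at least $G$. The same argument applies to the smaller family of constraints that defines $\Lc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $F=(T_u)_{u\in\mathcal U^k}$ consist of independent exponential variables with mean one. Following \cite{LEG}, let $U^k$ minimize $T_u/P_{U|S}^{\times k}(u|S^k)$, and let $T$ be the minimum value. Given $S^k$, these ratios are independent exponential variables whose rates sum to one. Hence $U^k$ has the PMF $P_{U|S}^{\times k}(\cdot|S^k)$, and $T$ is exponential with mean one. Generate $X^k$ through $P_{X|U,S}$.

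Put $\phi(t)=t/(2(1+|\log t|)^2)$ for $t>0$ and $\phi(0)=0$, and define
\[
\Phi(F,y^k)=\sum_{u\in\mathcal U^k}\phi\big(q^{\times k}(u|y^k)/T_u\big).
\]
For $b>0$ we have $\E[\phi(b/T_u)]\le\int_0^\infty\phi(b/t)\,dt=b$. Hence $\E[\Phi(F,y^k)]\le1$. The term $u=U^k$ of $\Phi(F,Y^k)$ equals $\phi(\exp\xi)$, which gives \eqref{eq:Gamma}.
\end{proof}

\section{Examples}\label{sec:ex}
In the first example, causal CSI does not help, while noncausal CSI raises the constant or the order. In the second, nothing can be sent without CSI. Both have binary $S$ and $X$, with $x_0=0$, and both use Remark~\ref{rem:det}.

\subsection{The Noisy OR Channel}
Let $S\sim\mathrm{Bern}(t)$ with $0<t<1$, let $N\sim\mathrm{Bern}(v)$ with $0\le v<1/2$, and let
\[
Y=Z=(S\vee X)\oplus N .
\]
Write $m=P_0(1)=t(1-v)+(1-t)v$ and $A=D(\mathrm{Bern}(1-v)\|\mathrm{Bern}(m))$. The only active letter is $(0,1)$. Its price is $\gamma=(1-2v)(\psi(1)-\psi(0))$, and all other prices are zero. So the covert capacity is zero, and $\sigma(\psi)=|\gamma|\sqrt{m(1-m)}/(1-2v)$.

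A map that sends $0$ in state $0$ has nonpositive gain. A map that sends $1$ in state $0$ imposes the constraint
\begin{equation}
A\le D(p_S\|P_S)+\gamma\,p_S(0). \label{eq:exc}
\end{equation}
The minimum of the right-hand side over $p_S$ is $-\log(t+(1-t)\exp(-\gamma))$. For $v>0$, we obtain
\begin{equation}
\Lc=\frac{\sqrt{m(1-m)}}{1-2v}\cdot\frac{A}{1-t},\qquad
\Lnc=\frac{\sqrt{m(1-m)}}{1-2v}\,\log\frac{1-t}{\exp(-A)-t}.
\end{equation}
The first is also the constant without CSI. The second is strictly larger, by Jensen's inequality. For $t=1/2$ and $v=0.01$, their ratio is about $2.24$.

For $v=0$, the formula for $\Lc$ still holds. The graph now has two components, with $\kappa(0,1)=1$ and $\nu\equiv0$. For every lookahead $d\to\infty$, the throughput is
\[
\sqrt{2\delta n\,t(1-t)}\,\log\min\{d,\sqrt n\}.
\]

\subsection{The Binary Symmetric Channel with a Jamming Warden}
Let $S\sim\mathrm{Bern}(1/2)$ be a jamming signal known to the warden, and let
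\[
Y=X\oplus S\oplus N_Y,\qquad Z=(S,\,X\oplus N_Z),
\]
where $N_Y$ and $N_Z$ are Bernoulli with parameters $v_Y,v_Z\in(0,1/2)$. Without CSI, $Y$ is independent of $X$. Let $h$ be the binary entropy of $v_Y$, and let $\Sigma=\sqrt{v_Z(1-v_Z)}/(1-2v_Z)$.

The constant maps have nonpositive gain. The two other maps impose constraints of the form \eqref{eq:exc}, with $t=1/2$ and $A=\log2-h$, on the two active letters. The least standard deviation that gives both letters a price of at least $\gamma>0$ is $\gamma\Sigma$. Hence
\begin{equation}
\Lc=2\Sigma(\log2-h),\qquad\Lnc=\Sigma\log\frac1{\exp(h)-1}.
\end{equation}
The ratio $\Lnc/\Lc$ grows without bound as $v_Y\downarrow0$. Since the warden knows the state, Theorem~\ref{thm:key} gives the noncausal throughput for every $r>0$.

\section{Concluding Remarks}\label{sec:end}
Together with the capacity formulas of \cite{LWKW}, our results give the leading term of the covert throughput for every finite channel with causal or noncausal CSI. When the covert capacity is zero, CSI can improve the constant, and noncausal CSI can also improve the order, by exactly a logarithmic factor.

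Some cases remain open. For a fixed lookahead $d\ge1$ and $\nu\equiv0$, we determine the order but not the constant. We prove that \eqref{eq:key} is tight only against a warden who knows the state, and we do not find the shortest key for causal CSI or in the logarithmic regime. Our classification also relies on finite alphabets, and we make no claim about the orders that continuous channels can have.

\end{document}
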